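# Flips lead from the standard algorithm to every optimal matrix multiplication algorithm of large format

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over any field and for all $m,n,p>512$, every optimal scheme for the product of an $m\times n$ by an $n\times p$ matrix can be reached from the standard algorithm in the flip graph. The path has polynomial length, and none of its steps increases the number of multiplications. The same holds for every scheme of rank at most $(1-o(1))mnp$. For an arbitrary tensor, we show that two schemes can always be joined with a linear increase of the rank, and that a linear increase is sometimes necessary.

## 1. Introduction

Since Strassen's algorithm [10], much work has gone into the search for matrix multiplication schemes with few multiplications. Several recent records come from random walks in the flip graph of Kauers and Moosbauer [3]; see also [1, 7, 8]. Such a walk starts from a correct scheme and rewrites two of its multiplications at a time. This paper determines how far the rewriting can lead when the matrices are large. We first fix the terminology.

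**Definitions 1.1.** Let $\mathbb F$ be a field, and let $A,B,C$ be $\mathbb F$-vector spaces of finite dimension at least $2$. A *summand* is a nonzero tensor $a\otimes b\otimes c$, written $abc$. Its factors are defined up to scalars, and two summands *share* a factor when their factors in that position are proportional. A *scheme* of a tensor is a finite multiset of summands whose sum is that tensor. Its *rank* is its cardinality, and it is *optimal* if its rank is minimal.

We use the following moves, with the three positions permuted in any way. All the tensors involved must be nonzero.

- A *flip* replaces $abc$ and $ab'c'$ by $a(b+b')c$ and $ab'(c'-c)$.
- A *split* replaces $abc$ by $abz$ and $ab(c-z)$.
- A *merge* is the inverse of a split. It is the simplest case of the *reductions* of [3].

A *refinement* of a scheme is obtained from it by a sequence of splits.

The *standard scheme* of format $\langle m\times n\times p\rangle$ consists of the summands
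$$t_{ijk}=a_{ij}\,b_{jk}\,c_{ki},\qquad 0\le i<m,\quad 0\le j<n,\quad 0\le k<p,$$
where $(a_{ij})$, $(b_{jk})$, $(c_{ki})$ are bases of $A$, $B$, $C$. Their sum is the matrix multiplication tensor $\mathcal M_{m,n,p}$. The rank of its optimal schemes is denoted by $\mathrm R\langle m\times n\times p\rangle$.

The edges of the flip graph are flips and reductions, so the rank never increases along a directed path. Kauers and Moosbauer proved that the graph is connected when reductions may also be followed backwards [3, Thm 9]. Arai, Ichikawa and Hukushima added rank-increasing *plus* edges and stated strong connectivity over $\mathbb F_2$ [1]. Medley et al. gave a complete proof of strong connectivity with flip and plus edges [7]. That proof was formalized in [6], and Koyfman extended the result to tensors of higher order [4].

All these theorems use edges that increase the rank. They do not tell which schemes the original graph can reach from the standard one. This question is raised in [3, §4] for $3\times3$ matrices. For polynomial multiplication, a path from the standard scheme to an evaluation–interpolation scheme is given in [2]. For matrix multiplication the optimal schemes are almost never known, so they cannot be targeted one by one. We establish the following result.

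**Theorem 1.2.** *Let $\mathbb F$ be any field, let $m,n,p>512$, and put $q=mn+np+pm$. Let $T$ be a scheme of $\mathcal M_{m,n,p}$ such that*
$$|T|\le mnp-\mathrm R\langle m\times n\times p\rangle-4q. \tag{1}$$
*Then some refinement of $T$ is obtained from the standard scheme by flips alone. Hence a directed path of the flip graph leads from the standard scheme to $T$. Its length is polynomial in $mnp$, and is $O(n^{12})$ when $m=n=p$.*

*Every optimal scheme satisfies (1). The right-hand side of (1) is $(1-o(1))mnp$ as $\min(m,n,p)\to\infty$.*

One ingredient is a quantitative form of the weak connectivity theorem, which holds for all tensors.

**Theorem 1.3.** *Two schemes of ranks $r$ and $r'$ of a nonzero tensor are joined by $O((r+r')\dim A\dim B)$ splits and merges, through schemes of rank at most $r+r'+\dim B+7$.*

*Conversely, over an infinite field there are arbitrarily large non-optimal schemes, of rank $r$, with the following property. Every sequence of flips, splits and merges that leads from the scheme to one of smaller rank passes through rank at least $4r/3-1/2$.*

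Two conventions matter here. First, schemes are multisets, as in [6, 7], whereas [3] uses sets; our paths may contain repeated summands. Second, a path may pass through a reducible scheme without reducing it, as the definition of the graph allows. In the graph of [6, 7], a flip deletes zero summands, so a merge is itself a flip. Theorem 1.2 therefore shows that, in large formats, the plus edges of that graph are not needed to reach an optimal scheme from the standard one.

The proof has three steps. Strassen's algorithm frees more than half of the summands of the standard scheme (Section 2). This is enough room for the path of Theorem 1.3 (Section 3). Finally, each split on that path is simulated by flips, which move a free summand to the place where it is needed (Section 4).

## 2. Strassen's algorithm as a sequence of flips

A flip is the elementary case of a change of basis among summands that share a factor; the general transformation appears in [9]. The inverse of a flip is a flip. We write $X\sim Y$ when the schemes $X$ and $Y$ are joined by flips.

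A path from the standard $2\times2$ scheme to Strassen's was found over $\mathbb F_2$ in [3]. We need one that is valid over every field and ends in a particular split. Consider the eight summands $t_{ijk}$ with $i,j,k\in\{1,2\}$. Each of the following identities is a flip:
$$
\begin{aligned}
a_{11}b_{12}c_{21}+a_{12}b_{22}c_{21}
&=a_{11}(b_{12}-b_{22})c_{21}+(a_{11}+a_{12})b_{22}c_{21},\\
a_{11}b_{11}c_{11}+a_{12}b_{21}c_{11}
&=a_{11}(b_{11}-b_{21})c_{11}+(a_{11}+a_{12})b_{21}c_{11},\\
(a_{11}+a_{12})b_{22}c_{21}+(a_{11}+a_{12})b_{21}c_{11}
&=(a_{11}+a_{12})b_{22}(c_{21}-c_{11})+(a_{11}+a_{12})(b_{21}+b_{22})c_{11},\\
a_{22}(b_{21}-b_{11})c_{12}+a_{11}(b_{11}-b_{21})c_{11}
&=a_{22}(b_{21}-b_{11})(c_{12}+c_{11})+(a_{11}+a_{22})(b_{11}-b_{21})c_{11}.
\end{aligned}
$$
Perform them in this order, each followed by its image under the exchange of the indices $1$ and $2$. Then perform two more flips:
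$$
\begin{aligned}
&(a_{11}+a_{12})(b_{21}+b_{22})c_{11}+(a_{11}+a_{22})(b_{11}-b_{21})c_{11}\\
&\qquad=(a_{12}-a_{22})(b_{21}+b_{22})c_{11}+(a_{11}+a_{22})(b_{11}+b_{22})c_{11},\\
&(a_{11}+a_{22})(b_{11}+b_{22})c_{11}+(a_{11}+a_{22})(b_{22}-b_{12})c_{22}\\
&\qquad=(a_{11}+a_{22})(b_{11}+b_{22})(c_{11}+c_{22})-(a_{11}+a_{22})(b_{11}+b_{12})c_{22}.
\end{aligned}
$$
The result consists of six summands of Strassen's scheme together with
$$(a_{21}+a_{22})(b_{11}+b_{12})c_{22}\quad\text{and}\quad-(a_{11}+a_{22})(b_{11}+b_{12})c_{22}. \tag{2}$$
These two merge into the seventh summand,
$$w_0=(a_{21}-a_{11})(b_{11}+b_{12})c_{22}.$$

### 2.1 Composite schemes

**Lemma 2.1.** *If $m,n,p\ge512$, then at most $11mnp$ flips and merges lead from the standard scheme to a scheme $S$ of rank at most $0.474\,mnp$. The first eleven moves are those above, applied to the first two indices in each direction. Moreover, $|S|=o(mnp)$ as $\min(m,n,p)\to\infty$.*

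*Proof.* Group the indices in each direction into consecutive pairs, leaving out the last index if their number is odd. Put $v=\lfloor m/2\rfloor\lfloor n/2\rfloor\lfloor p/2\rfloor$. Apply the ten flips and the merge to each of the $v$ blocks of eight summands.

The $7v$ new summands form seven images of the standard scheme of format $\langle\lfloor m/2\rfloor\times\lfloor n/2\rfloor\times\lfloor p/2\rfloor\rangle$ under injective linear maps. We can therefore continue recursively. Each group of eleven moves lowers the rank by one, which bounds the number of moves.

Suppose that this process removes at least a fraction $\gamma_{k-1}$ of the summands whenever all three sizes are at least $2^{k-1}$. If $m,n,p\ge2^k$, it removes at least $v(1+7\gamma_{k-1})$ summands, and $8v\ge(1-3\cdot2^{-k})mnp$. So we may take $\gamma_2=0$ and
$$\gamma_k=(1-3\cdot2^{-k})\,\frac{1+7\gamma_{k-1}}8 .$$
The numbers $\gamma_3,\dots,\gamma_9$ are respectively at least $0.078$, $0.157$, $0.237$, $0.316$, $0.392$, $0.462$ and $0.526$. The sequence tends to $1$. ∎

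## 3. Paths of small rank

In this section splits are allowed. We begin by inserting a pair of opposite summands, a device also used in [4, 7].

**Lemma 3.1.** *Let $X$ be a nonempty scheme and let $t$ be a summand. Then $X$ and $X\cup\{t,-t\}$ are joined by at most $20$ splits and merges, through schemes of rank at most $|X|+7$.*

*Proof.* Write $t=abc$. Suppose first that $X$ contains a summand $abc'$. We list only the third factors.

If $c+c'\ne0$, split $c'$ into $c+c'$ and $-c$, and then split $c+c'$ into $c$ and $c'$.

If $c'=-c$, choose $z$ not proportional to $c$. Split $-c$ into $z$ and $-c-z$. Split $z$ into $c$ and $z-c$, and split $-c-z$ into $-c$ and $-z$. Finally merge $z-c$ with $-z$.

In both cases the pair is inserted in at most four moves, and the rank stays at most $|X|+3$.

In general, take any summand $a'b'c'$ of $X$. Insert successively the pairs $\pm ab'c'$, $\pm abc'$ and $\pm abc$. Each shares two factors with a summand already present. Then remove the second pair and the first pair by the inverse moves. ∎

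### 3.1 Upper bound

The proof of [3, Thm 9] expands all summands in a basis. To keep the rank small, we treat one coordinate of $A$ at a time.

*Proof of the first part of Theorem 1.3.* Let $S$ and $T$ be the two schemes. We use the identity $abc=abz+ab(c-z)$ in both directions and in all positions. We now allow $c$, $z$ or $c-z$ to vanish, and we omit zero terms. Such a *step* is a split, a merge, no move at all, or the insertion or removal of a pair of opposite summands. The tensor is nonzero, so Lemma 3.1 applies in the last case.

Fix a basis of $A$ and a basis $f_1,\dots,f_d$ of $B$. To each summand $abc$ of $S$ or of $T$, attach a *slot* $xbc$. Initially $x=a$ for the slots of $S$, and $x=0$ for those of $T$. The slots then form the scheme $S$.

There is one phase for each basis vector $e$ of $A$. It uses $d$ further terms $ef_jz_j$, called *buffers*, with all $z_j=0$ initially. Treat the slots one after another. Let $\lambda$ be the $e$-coordinate of the vector $a$ attached to the slot, and skip the slot if $\lambda=0$.

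1. For a slot of $S$, replace $x$ by $x-\lambda e$. For a slot of $T$, replace $x$ by $x+\lambda e$. This is one step, and it detaches the summand $eb(\lambda c)$ or $eb(-\lambda c)$ respectively.
2. Write $b=\sum_j\beta_jf_j$. For each $j$ in turn, detach the part $ef_j(\pm\lambda\beta_jc)$ from that summand and add it to the $j$-th buffer. This takes two steps for each $j$, and the summand is used up at the end.

At the end of the phase,
$$\sum_j f_j\otimes z_j=\sum_{S}\lambda\,b\otimes c-\sum_T\lambda\,b\otimes c=0,$$
because $S$ and $T$ have the same sum. So all the buffers are zero again. After the last phase, the slots form the scheme $T$.

At any time there are at most $r+r'$ slots, $d$ buffers and two other summands. A use of Lemma 3.1 adds at most five more. There are at most $(r+r')(2d+1)\dim A$ steps. ∎

### 3.2 Lower bound

This subsection is not needed for Theorem 1.2. It uses the following result.

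**Proposition 3.2** (Lovitz and Petrov, splitting theorem [5]). *Consider a multiset of at least two summands whose factors span spaces of dimensions $d_1,d_2,d_3$. If the summands span a space of dimension at most $d_1+d_2+d_3-3$, then they can be divided into two nonempty parts whose spans are in direct sum.*

A minimal nonempty multiset with sum zero admits no such division, and the dimension of its span is less than its cardinality. It therefore has at least $d_1+d_2+d_3-1$ elements.

*Proof of the second part of Theorem 1.3.* Let $k$ be even, and put $v(x)=(1,x,\dots,x^{k-1})$. Choose distinct scalars $x_1,\dots,x_{3k-1}$. The entries of $v(x)^{\otimes3}$ are the powers $1,x,\dots,x^{3k-3}$. By the Vandermonde determinant there is a relation
$$\sum_i\lambda_i\,v(x_i)^{\otimes3}=0$$
in which every $\lambda_i$ is nonzero. Let $D$ consist of its first $r=3k/2$ terms. The opposites of the other $r-1$ terms have the same sum, so $D$ is not optimal.

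Let $E$ be a scheme of the same tensor, and put $\delta=|D\setminus E|$. We claim that
$$\delta\le k\quad\Longrightarrow\quad |E|\ge r+\delta/2. \tag{3}$$
The summands of $D\setminus E$ and the opposites of those of $E\setminus D$ sum to zero. Divide them into minimal parts with sum zero. Consider a part with $\alpha\ge1$ summands of the first kind and $\beta$ of the second.

Since $\alpha\le k$, the factors of this part span at least $\alpha$ dimensions in each position. Hence $\alpha+\beta\ge3\alpha-1$. If $\alpha=1$, then $\beta\ge2$, because $D\setminus E$ and $E\setminus D$ have no common summand. In all cases $\beta\ge3\alpha/2$. Summing over the parts gives (3).

By (3), a scheme of rank less than $r$ has $\delta>k$. A move increases $\delta$ by at most $2$. So a path from $D$ to such a scheme contains a scheme with $\delta\in\{k-1,k\}$. Its rank is at least $r+(k-1)/2=4r/3-1/2$. ∎

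## 4. Simulating splits by flips

A *$\nu$-split* is a split in position $\nu\in\{1,2,3\}$. If $u=abc$ is a summand of $X$, we denote by $X[u,z]$ the $3$-split that replaces $u$ by $abz$ and $ab(c-z)$. Thus
$$X[u,z]=X[u,c-z]. \tag{4}$$
Two summands are *$\nu$-linked* if they share exactly one of their two factors outside position $\nu$. The next two lemmas are stated for $\nu=3$. They hold in each position by symmetry.

### 4.1 Moving a split

**Lemma 4.1.** *Let $u$ and $v$ be $3$-linked summands of $X$, with third factors $c$ and $c'$. Suppose that $z\notin\{0,c\}$ is not proportional to $c'$. Then $X[u,z]$ and $X[v,\mu z]$ are joined by two flips, for every scalar $\mu\ne0$.*

*Proof.* We may write $u=abc$ and $v=ab'c'$, with $b$ and $b'$ not proportional. The two flips are
$$
\begin{aligned}
ab(c-z)+abz+ab'c'&=ab(c-z)+a(b+\mu b')z+ab'(c'-\mu z)\\
&=abc+ab'(\mu z)+ab'(c'-\mu z).
\end{aligned}
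$$
No tensor that occurs is zero. ∎

**Lemma 4.2.** *Let $\Gamma\subseteq X$ be connected by $3$-links, and suppose that the third factors $c_u$, for $u\in\Gamma$, form a basis of $C$. Then all $3$-splits of $X$ at summands of $\Gamma$ are joined by flips. If $\Gamma$ has bounded diameter, $O(\dim C)$ flips suffice.*

*Proof.* Call $z$ *mixed* if it has at least two nonzero coordinates in this basis. Fix a mixed $z$. By Lemma 4.1, all the schemes $X[u,\mu z]$ with $u\in\Gamma$ and $\mu\ne0$ are joined by flips. (To change $\mu$ at a given $u$, go to a neighbour and come back.) Denote their class by $\langle z\rangle$.

By (4), $\langle z\rangle=\langle z-\mu^{-1}c_u\rangle$ whenever both vectors are mixed. We can therefore set the coordinates of $z$ to $1$, one after another, and the vector stays mixed throughout. Hence $\langle z\rangle=\langle\sum_u c_u\rangle$ for every mixed $z$.

It remains to treat $X[u,z]$ with $z$ proportional to some $c_w$. If $w\neq u$, then $c_u-z$ is mixed and (4) applies. If $w=u$, first move the split to a neighbour of $u$ by Lemma 4.1. ∎

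### 4.2 The frame

From now on $m,n,p\ge4$. Consider the three *layers*
$$L_1=\{t_{ij0}\},\qquad L_2=\{t_{0jk}\},\qquad L_3=\{t_{i0k}\}.$$
Their union $L$ is the *frame*. It has $q-m-n-p+1$ summands.

The third factors of $L_3$ are all the vectors $c_{ki}$. Two summands of $L_3$ are $3$-linked when they have the same $i$ or the same $k$. So Lemma 4.2 applies to $L_3$. The cyclic permutation of the positions permutes the three layers and the three sizes, so the lemma applies in the same way to $\nu$-splits in $L_\nu$.

**Lemma 4.3.** *If $X$ contains $L_\nu\cup L_{\nu'}$, then any $\nu$-split of $X$ in $L_\nu$ and any $\nu'$-split of $X$ in $L_{\nu'}$ are joined by $O(q)$ flips.*

*Proof.* By Lemma 4.2 and cyclic symmetry, it suffices to join one $3$-split in $L_3$ to one $1$-split in $L_1$. The summands $t_{000}=a_{00}b_{00}c_{00}$ and $t_{100}=a_{10}b_{00}c_{01}$ lie in both layers. In $X[t_{000},c_{01}]$, perform the flip
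$$a_{00}b_{00}(c_{00}-c_{01})+a_{10}b_{00}c_{01}=a_{00}b_{00}c_{00}+(a_{10}-a_{00})b_{00}c_{01}.$$
This restores $t_{000}$. The last summand and the other piece $a_{00}b_{00}c_{01}$ form a $1$-split of $t_{100}$. ∎

The summands $t_{110}$, $t_{011}$ and $t_{101}$ belong only to $L_1$, $L_2$ and $L_3$ respectively. Fix a $1$-split of the first, a $2$-split of the second and a $3$-split of the third. For $X\supseteq L$, let $X_\nu$ be the result of applying the $\nu$-th of these splits to $X$, and let $X_{\nu\nu'}$ be the result of applying two of them. Since $X_\nu$ still contains the other two layers, Lemma 4.3 gives
$$X_1\sim X_2\sim X_3\qquad\text{and}\qquad X_{12}\sim X_{13}\sim X_{23}. \tag{5}$$

The next proposition is the main step. With one split available on the frame, any other split can be moved anywhere, even to a summand that shares no factor with the rest of the scheme.

**Proposition 4.4.** *Let $X=L\cup P$, and let $Y$ and $Y'$ be any two splits of $X$ at summands of $P$. Then $Y_1$ and $Y'_1$ are joined by $O(q)$ flips.*

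*Proof.* By (5), applied to $X$ and to $Y$, and by cyclic symmetry, it suffices to prove that $Y_1\sim X_{13}$ when $Y=X[t,z]$ is a $3$-split.

Write $t=abc$. Choose $i$ such that $a$ is not proportional to $a_{i0}$ and $c$ is not proportional to $c_{0i}$. One of $z$ and $c-z$ is not proportional to $c_{0i}$. By (4), we may assume that it is $z$.

Suppose first that $b$ is proportional to $b_{00}$. Then $t$ is $3$-linked to $t_{i00}=a_{i0}b_{00}c_{0i}$. The scheme $Y_1$ is a split of $X_1$, and $X_1$ contains $L_3$. Lemma 4.1 moves the split from $t$ to $t_{i00}$. Lemma 4.2 then leads to $X_{13}$.

Suppose now that $b$ is not proportional to $b_{00}$. Let $X'$ be obtained from $X$ by splitting $t_{i00}$ into
$$h=a\,b_{00}\,c_{0i}\qquad\text{and}\qquad(a_{i0}-a)\,b_{00}\,c_{0i}.$$
This is a $1$-split in $L_1$. Since $Y$ contains $L_1$, Lemma 4.2 gives $Y_1\sim X'[t,z]$. In $X'$, the summands $t$ and $h$ are $3$-linked, so Lemma 4.1 moves the split from $t$ to $h$.

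Let $\Gamma$ be $L_3$ with $t_{i00}$ replaced by $h$. Its third factors still form a basis. The set $L_3\setminus\{t_{i00}\}$ is connected by $3$-links. The summand $h$ is $3$-linked to $t_{i'00}$ for every $i'\ne i$ such that $a_{i'0}$ is not proportional to $a$. Thus $\Gamma$ is connected, with bounded diameter. By Lemma 4.2, the split at $h$ can be turned into the fixed $3$-split of $t_{101}$.

The scheme now obtained is a $1$-split of $X_3$ at $t_{i00}$. Since $X_3$ contains $L_1$, a last use of Lemma 4.2 leads to $X_{13}$. ∎

### 4.3 Storing the free summands

Put $N=(m-1)(n-1)(p-1)-1$, so that $|L|+N+1=mnp$. Let $P$ be a multiset of summands with $3\le|P|\le N$. A *padding* of $P$ is a multiset $Q$ of $N$ summands, obtained by replacing one summand $u$ of $P$ by a refinement of $\{u\}$. Paddings exist at every summand. The scheme $(L\cup Q)_1$ has rank $mnp$.

**Lemma 4.5.** *The class $[P]$ of $(L\cup Q)_1$ under flips does not depend on the padding $Q$. If $P$ and $P'$ both have between $3$ and $N$ summands and differ by a flip, a split or a merge, then $[P]=[P']$. Each of these equivalences takes $O(Nq)$ flips.*

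*Proof.* Put $e=N-|P|$. Consider paddings at two different summands $u$ and $v$, built by successive splits $\{u\}=U_0,\dots,U_e$ and $\{v\}=V_0,\dots,V_e$. Let $P(x,y)$ be $P$ with $u$ replaced by $U_x$ and $v$ replaced by $V_y$.

For $0\le l<e$, both $P(e-l,l)$ and $P(e-l-1,l+1)$ are splits of $P(e-l-1,l)$. By Proposition 4.4, they give the same class. Hence so do $P(e,0)$ and $P(0,e)$. Two paddings at the same summand are compared through a padding at another one.

For the second claim, we may assume that $P'$ comes from $P$ by a flip or a split. Pad both at a summand $u$ that the move does not involve. If the move is a flip, the same flip joins the two padded schemes. If it is a split, pad $P$ with $U_e$ and $P'$ with $U_{e-1}$. Both results are splits of $P$ with $u$ replaced by $U_{e-1}$, so Proposition 4.4 applies. ∎

### 4.4 The first split

Proposition 4.4 needs a split on the frame, and the standard scheme has none. We obtain one from Section 2.

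The summands outside $L$ form the standard scheme of format $\langle(m-1)\times(n-1)\times(p-1)\rangle$. Let $P_0$ be obtained from them by replacing the block $i,j,k\in\{1,2\}$ by Strassen's seven summands. Then $|P_0|=N$.

**Lemma 4.6.** *The standard scheme of $\mathcal M_{m,n,p}$ belongs to $[P_0]$.*

*Proof.* The ten flips of Section 2 lead to the $1$-split (2) of $L\cup P_0$ at $w_0$. Perform two more flips, inside the frame:
$$
\begin{aligned}
t_{202}+t_{200}&=w_1+a_{20}b_{00}(c_{02}-c_{22}),&\qquad w_1&=a_{20}(b_{00}+b_{02})c_{22},\\
t_{300}+t_{302}&=w_2+a_{30}b_{02}(c_{23}-c_{03}),&\qquad w_2&=a_{30}(b_{00}+b_{02})c_{03}.
\end{aligned}
$$
In the list $w_0,\ w_1,\ w_2,\ t_{310}=a_{31}b_{10}c_{03}$, consecutive summands are $1$-linked. The vector $a_{21}+a_{22}$ is proportional to none of $a_{20}$, $a_{30}$, $a_{31}$. Three uses of Lemma 4.1 therefore move the split from $w_0$ to $t_{310}$.

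Now undo the two flips in the frame; they do not involve $t_{310}$. This gives a $1$-split of $L\cup P_0$ in $L_1$. By Lemma 4.2, it is joined by flips to $(L\cup P_0)_1$. ∎

### 4.5 Proof of Theorem 1.2

Write $R=\mathrm R\langle m\times n\times p\rangle$. Let $\mathcal N$ be the sum of the standard summands outside $L$. It is a matrix multiplication tensor whose three sizes are at least $512$. Its rank is at least $3$ and at most $R$.

**A refinement of $T$ that contains the frame.** We produce the summands of $L$ one at a time and mark them. The unmarked summands have a nonzero sum, so one of them, say $a'b'c'$, is always available. To produce $abc\in L$, split off $ab'c'$, then $abc'$, then $abc$. Omit any split whose factor is already the required one.

After at most $3|L|$ splits we obtain a refinement $L\cup P_T$ of $T$. Here $P_T$ is a scheme of $\mathcal N$, and
$$|P_T|\le|T|+2|L|.$$

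**A path from $P_0$ to $P_T$.** We join these two schemes of $\mathcal N$ by flips, splits and merges, through schemes of rank at most $N$.

1. Lemma 2.1 leads from $P_0$ to a scheme $S$ of rank at most $0.474(N+1)$, without increasing the rank.
2. Theorem 1.3 leads from $S$ to an optimal scheme $S^*$ of $\mathcal N$. The ranks on this path are at most $0.948(N+1)+np+7$. This is at most $N$, because
$$0.052(N+1)\ge26(n-1)(p-1)\ge np+8.$$
3. Theorem 1.3 leads from $S^*$ to $P_T$. The ranks on this path are at most $R+|T|+2|L|+np+7$. This is at most $N=mnp-|L|-1$ by (1), because $3|L|+np+8\le4q$.

**Conclusion.** Lemma 4.5, applied to each move of this path, gives $[P_0]=[P_T]$. By Lemma 4.6, flips therefore lead from the standard scheme to $(L\cup Q)_1$, where $Q$ is a padding of $P_T$. That scheme is a refinement of $T$, so merges lead from it to $T$.

The path from $P_0$ to $P_T$ has $O(mn\cdot np\cdot mnp)$ moves, and each is simulated by $O(mnp\cdot q)$ flips. The total is polynomial in $mnp$, and is $O(n^{12})$ in the square case.

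Finally, Lemma 2.1 gives $R\le0.474\,mnp$, and we have $4q\le12mnp/513<0.024\,mnp$. Hence $2R+4q<mnp$, so every optimal scheme satisfies (1). The same lemma gives $R=o(mnp)$, which proves the last assertion. ∎

## 5. Perspectives

In every format with all sizes above $512$, the flip graph contains a directed path of polynomial length from the standard scheme to each optimal scheme. Over a finite field, a walk that gives positive probability to every flip and every merge thus has a positive probability of finding an optimal scheme. We obtain no useful lower bound on that probability.

Three questions are not settled here.

- Our argument needs the rank to be below about $mnp/2$. It therefore does not cover the small formats in which walks are run today, such as $\langle3\times3\times3\rangle$.
- Our paths keep many merges in reserve. We do not know whether the theorem holds for a walk that reduces as soon as it can, or for one that forbids repeated summands.
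- For $2\times2$ matrices over $\mathbb F_2$, there is a scheme of rank $8$ that cannot be reached from the standard one [3, §4]. It would be interesting to know how close to $mnp$ the bound (1) can be brought.

## References

[1] Y. Arai, Y. Ichikawa, K. Hukushima. Adaptive flip graph algorithm for matrix multiplication. ISSAC 2024. arXiv:2312.16960.

[2] S. Chen, M. Kauers. Flip graphs for polynomial multiplication. 2025.

[3] M. Kauers, J. Moosbauer. Flip graphs for matrix multiplication. ISSAC 2023, 381–388. arXiv:2212.01175.

[4] D. Koyfman. Flip graphs in higher dimensions: searching for one-step multiplication algorithms. arXiv:2612.03901.

[5] B. Lovitz, F. Petrov. A generalization of Kruskal's theorem on tensor decomposition. Forum of Mathematics, Sigma 11, 2023.

[6] Q. Luu, Z. Medley, P. Manolios. Formalizing the connectivity theorem for the matrix multiplication flip graph in ACL2. arXiv:2612.05729.

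[7] Z. Medley, A. Gokul, Q. Luu, P. Manolios. GPU-accelerated search for fast matrix multiplication over $\mathbb F_2$. arXiv:2609.17533.

[8] J. Moosbauer, M. Poole. Flip graphs with symmetry and new matrix multiplication schemes. arXiv:2502.04514.

[9] A. Sedoglavic, A. V. Smirnov. The tensor rank of $5\times5$ matrices multiplication is bounded by 98 and its border rank by 89. ISSAC 2021.

[10] V. Strassen. Gaussian elimination is not optimal. Numerische Mathematik 13 (1969), 354–356.
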